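\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\vac}{|0\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}

\title{Critical Dimensions and Physical States of Tensionless Bosonic Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the BRST cohomology of the hybrid null string in the flipped vacuum,
at all ghost numbers and at every point of the anomaly-free curve $D(\lambda)$ of
Chen and Hu. This curve passes through every integer $D\geq4$, but we show that
physical states exist if and only if $D=12N+2$ with $N\geq1$. For each such $D$
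we obtain a closed formula for the multiplicity of every Lorentz representation
at every dilation weight. The two values of $\lambda$ with the same $D$ have the
same spectrum, except that for $D=14$ and $D=26$ one singlet occurs at different
ghost numbers. The derivation reduces the model to a non-critical string whose
Liouville current is the ungauged Carroll--Weyl current. Furthermore, for the
ILST null string at $D=26$ we prove that no action of $\mathfrak{so}(26,2)$ on
the cohomology extends the Poincar\'e action. Its conformal anomaly is therefore
independent of the representative chosen for the special-conformal charge.
\end{abstract}

\section{Introduction}

The null string \cite{Schild,ILST} is the zero-tension member of the family of
relativistic strings. Its worldsheet is Carrollian, and its quantization depends
on a choice of vacuum \cite{BMS,review}. In the flipped, or highest-weight,
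vacuum the model of Isberg, Lindstr\"om, Sundborg and Theodoridis (ILST) is
critical at $D=26$ and coincides with the bosonic ambitwistor string
\cite{MS,CT}.

Chen and Hu \cite{CH} recently compared the anomalies of four tensionless strings.
In the flipped vacuum, two of them have no nilpotent BRST charge: the conformal
string and the Carroll--Weyl gauged string. The latter result was found
independently in \cite{DM}. The remaining two belong to one family, the hybrid
null string \cite{CHbrane}, which has a real parameter $\lambda$ and contains the
ILST string at $\lambda=1$. Its anomaly cancels on the curve
\begin{equation}\label{curve}
D=D(\lambda)=\frac{2(6\lambda^2+6\lambda+14)}{3\lambda^2-1},
\end{equation}
which reaches all integers $D\geq4$. Ref.~\cite{CH} left open which of these
points carry physical states and whether different $\lambda$ give different
theories. It also showed that one particular special-conformal charge of the
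ILST string is not BRST closed.

To our knowledge, the spectrum has been computed only at $\lambda=1$. There
Berkovits and Lize \cite{BL} derived the field equations, and Figueroa-O'Farrill
and Vishwa \cite{FV26} determined the relative cohomology at each fixed momentum,
using their BRST formalism for BMS-like algebras \cite{FV24}. The fixed-momentum
method is unavailable for $\lambda\neq1$, since translations no longer commute
with the BRST charge. In addition, the relevant oscillator level turns out to
grow with $D$.

In this paper we solve the problem on the whole curve. We use the state space of
\cite{CH}, which consists of states of finite level that are polynomial in the
zero modes. The results are as follows.
\begin{itemize}
\item The cohomology is non-zero exactly for $D=14,26,38,\dots$. In particular,
the anomaly-free model in $D=4$ has no physical states.
\item In each of these dimensions, and for both values of $\lambda$, we find the
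cohomology at all ghost numbers as a representation of Lorentz transformations
and dilations. The singular point $(\lambda,D)=(-1,14)$ is included.
\item For the ILST string at $D=26$, no operators on the cohomology complete the
Poincar\'e algebra to the conformal algebra.
\end{itemize}

The necessity of $D\equiv2\pmod{12}$ follows quickly from a normal-ordering
constant already computed in \cite{CH}. The work lies in the converse and in the
spectrum, for which we draw on several earlier ideas. The constraint $P^2=0$ by
itself defines a $\beta\gamma$ system on a quadric cone \cite{GP}, whose
cohomology was found by Aisaka and Arroyo to occupy two adjacent ghost numbers
\cite{AA}. We separate these two pieces by their dilation weight, using Wakimoto
modules \cite{Wak,FFr}. The remaining Virasoro constraint is then treated as in
two-dimensional gravity \cite{LZ,BMP}.

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:results} states the
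results, with the two lowest dimensions displayed in Table~\ref{tab}.
Section~\ref{sec:proof} derives the spectrum, and Section~\ref{sec:concl}
concludes. Appendix~\ref{app:wick} lists the double contractions,
Appendices~\ref{app:koszul} and~\ref{app:affine} prove two lemmas, and
Appendix~\ref{app:conf} treats conformal symmetry.

\section{The hybrid null string and its BRST charge}\label{sec:model}

We start from the modes $x^\mu_n,p^\mu_n$ ($n\in\mathbb Z$) of \cite{CH} and put
$y_n=-ix_n$. The Virasoro ghosts are called $(b,c)$ and the supertranslation
ghosts $(\tb,\tc)$, so that
\begin{equation}
[y^\mu_m,p^\nu_n]=\eta^{\mu\nu}\delta_{m+n,0},\qquad
\{b_m,c_n\}=\{\tb_m,\tc_n\}=\delta_{m+n,0}.
\end{equation}
The flipped vacuum $\vac$ is annihilated by all positive modes and by
$p_0,b_0,\tb_0$. States are complex polynomials in the other modes acting on
$\vac$. We write $\cV$ for the matter Fock space and $\tilde\Lambda$ for the Fock
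space of $(\tb,\tc)$.

The matter constraints and the Virasoro generators of $(\tb,\tc)$ are
\begin{gather}
M_m=\frac12\sum_k p_k\cdot p_{m-k},\qquad
L_m=\sum_k\Big(k+\frac{\lambda-1}{2}m\Big)\no{y_k\cdot p_{m-k}},\\
G_m=-\sum_k(\lambda m+k)\no{\tc_k\tb_{m-k}} .
\end{gather}
With $\cL_m=L_m+G_m$, the BRST charge of \cite{CH} is $Q=Q_M+Q_L$, where
\begin{equation}
Q_M=\sum_n\tc_{-n}M_n,\qquad
Q_L=\sum_nc_{-n}\cL_n-\frac12\sum_{m,n}(m-n)\no{c_{-m}c_{-n}b_{m+n}}-Ac_0 .
\end{equation}
The $\cL_m$ commute with $Q_M$. The charge $Q$ is nilpotent precisely when
\eqref{curve} holds and
\begin{equation}\label{A}
A=\frac{D-2}{12}.
\end{equation}
These are the conditions $\tilde d_1=\tilde d_2=0$ of \cite{CH}; see
Appendix~\ref{app:wick}. We assume both from now on.

We use three gradings, all zero on $\vac$. The \emph{level} $\ell$ is minus the
total mode number. The \emph{ghost number} $g$ counts $c,\tc$ minus $b,\tb$. The
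\emph{dilation weight} $w$ assigns $1,-1,2,-2$ to $y,p,\tc,\tb$ and $0$ to $b,c$.
The charge $Q$ preserves $\ell$ and $w$ and commutes with the Lorentz algebra. At
$\lambda=1$, the usual vertex operators $c\tc\,V$ have $g=0$ in this convention.

\section{Critical dimensions and physical states}\label{sec:results}

\subsection{Level matching}

The constant \eqref{A} plays no role in the anomaly condition \eqref{curve}, but
it restricts the states through
\begin{equation}\label{match}
\{Q,b_0\}=\ell-\frac{D-2}{12}.
\end{equation}
A closed state $\psi$ of level $\ell\neq A$ equals $Qb_0\psi/(\ell-A)$. Since
$\ell$ is an integer, there is no cohomology unless $D=12N+2$. This argument
holds for any space of wave functions of $x_0$. It also holds in the shifted
vacua of \cite{CHbrane}, where by Eq.~(4.4) of that paper $A$ changes by an
integer.

For $D=12N+2$ with $N\geq1$, Eq.~\eqref{curve} reads
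$(6N-1)\lambda^2-2\lambda-(2N+5)=0$. Its roots are
\begin{equation}\label{roots}
\lambda_\pm=\frac{1\pm2a}{\kappa},\qquad
\kappa=\frac{D-4}{2}=6N-1,\qquad a=\sqrt{3N^2+7N-1}.
\end{equation}
The \emph{relative complex} consists of the states of level $N$ annihilated by
$b_0$. Its part of weight $w$ is finite dimensional, and it is zero for $w<-N-1$.
We denote its cohomology by $H^g_w$.

\subsection{The spectrum}

For a Young diagram $Y=(Y_1,Y_2,\dots)$, let $V_Y$ be the corresponding traceless
Lorentz tensor, and define
\begin{equation}
Y^{(i)}=(Y_1+1,\dots,Y_i+1,Y_{i+2},Y_{i+3},\dots),\qquad i\geq0 .
\end{equation}
Let $Z=(z_1,\dots,z_{2N})$ be the list of monomials $t^{\pm1}u^n$ with
$1\leq n\leq N$. With $s_\mu$ the Schur polynomial and $[u^N]$ the coefficient of
$u^N$, put
\begin{equation}\label{tau}
\tau_\mu(t)=[u^N]\ s_\mu(Z)\prod_{i\leq k}(1-z_iz_k)^{-1}.
\end{equation}
This vanishes if $\mu$ has more than $N$ boxes. Finally, set $g_w=0$ for $w\geq0$
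and $g_w=-1$ for $w\leq-2$.

\begin{theorem}\label{main}
Let $D\geq4$ be an integer and let $D=D(\lambda)$. The cohomology of $Q$ is
non-zero if and only if $D=12N+2$. In that case, for $\lambda=\lambda_\pm$:
\begin{enumerate}
\item[(a)] There is no cohomology at $w=-1$. At any other weight the relative
cohomology lies in ghost number $g_w$, with two exceptions. For $(N,w)=(1,0)$ and
$(N,w)=(2,-2)$ there is exactly one further state, a Lorentz singlet of ghost
number $g_w\mp1$.
\item[(b)] The multiplicities of $V_Y$ are given by
\begin{equation}\label{mult}
m_Y(t)\equiv\sum_{g,w}(-1)^g\,t^w\,[H^g_w:V_Y]
=\sum_{i\geq0}(-1)^i\,t^{\,Y_{i+1}-i}\,\tau_{Y^{(i)}}(t).
\end{equation}
\item[(c)] The full cohomology of $Q$ at ghost number $g$ and weight $w$ is
isomorphic to $H^g_w\oplus H^{g-1}_w$.
\end{enumerate}
\end{theorem}

By (a), Eq.~\eqref{mult} determines each $H^g_w$ separately. Once the exceptional
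singlet is removed, the non-negative powers of $t$ count the states with $g=0$.
The negative powers count, with a minus sign, the finitely many states with
$g=-1$.

The formula has a simple meaning. By the identity \eqref{little} below, $\tau_\mu$
counts the $SO(D-2)$ tensors of type $\mu$ at level $N$ in the Fock space of the
transverse oscillators $y^i_{-n},p^i_{-n}$ with $n>0$. If $Y=(s,\mu)$ has first
row $s\geq N$, only $i=0$ contributes to \eqref{mult}, so that
\begin{equation}\label{tower}
m_{(s,\mu)}(t)=t^s\tau_\mu(t).
\end{equation}
Each transverse tensor thus gives an infinite tower of polynomial solutions. As
$\tau_{(N)}=t^N+t^{N-2}+\dots+t^{-N}\neq0$, the cohomology at $g=0$ is infinite
dimensional for every $N$.

For $N=1$ the only non-zero $\tau_\mu$ is $\tau_{(1)}=t+t^{-1}$. For $N=2$ they are
\begin{equation}
\tau_\emptyset=\tau_{(2)}=t^2+1+t^{-2},\qquad \tau_{(1)}=t+t^{-1},\qquad
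\tau_{(1,1)}=1 .
\end{equation}
These four tensor types are those found at non-zero momentum for $\lambda=1$ in
\cite{FV26}. Table~\ref{tab} gives the resulting spectra.

\begin{table}[t]
\centering\small
\caption{Relative cohomology in the two lowest dimensions. Subscripts are the
weights $w$, a bullet is a singlet, and each entry occurs once. The last column
depends on the root $\lambda_\pm$.}
\label{tab}
\begin{tabular}{clll}
\toprule
$D$ & $g=0$ & $g=-1$ & Exceptional singlet\\
\midrule
$14$ & $(s,1)_{s\pm1}$ for $s\geq1$ & $\bullet_{-2}$
 & $\lambda=7/5$: $\bullet_0$ at $g=-1$\\
 & & & $\lambda=-1$: $\bullet_0$ at $g=1$\\
\midrule
$26$ & $\bullet_2$, $(1)_3$, and $(s,1,1)_s$ for $s\geq1$
 & $(1)_{-3}$, $(1,1)_{-2}$ & $\lambda=1$: $\bullet_{-2}$ at $g=-2$\\
 & $(s)_{s,s\pm2}$, $(s,1)_{s\pm1}$, $(s,2)_{s,s\pm2}$ for $s\geq2$ &
 & $\lambda=-9/11$: $\bullet_{-2}$ at $g=0$\\
\bottomrule
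\end{tabular}
\end{table}

Two checks are easy to make by hand. At $D=14$ a direct calculation gives
\begin{equation}
Q\Big(b_{-1}-\frac{\lambda-1}{4}\,y_0^2\,\tb_{-1}\Big)\vac
=\frac{7-5\lambda}{2}\,\tc_0\tb_{-1}\vac ,
\end{equation}
which exhibits the exceptional singlet at $\lambda=7/5$. At $D=38$ one has
$\tau_{(1)}=t^3+3t+3t^{-1}+t^{-3}$, and hence
$m_{(2,1)}=t^2\tau_{(1)}-\tau_{(3)}=t^5+2t^3+2t-t^{-3}$. The term $t^{-1}$
cancels and the signs are those required by (a).

\subsection{Target-space conformal symmetry}

At $\lambda=1$ the momentum $p_0$ commutes with $Q$, so the Poincar\'e algebra
acts on the cohomology. Table~\ref{tab} then has the following consequence,
proved in Appendix~\ref{app:conf}.

\begin{theorem}\label{conf}
For the ILST null string at $D=26$, the Poincar\'e action on the cohomology of
$Q$ does not extend to an action of $\mathfrak{so}(26,2)$.
\end{theorem}

Nothing is assumed here about the locality, ordering or classical limit of the
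extra generators.

\section{Derivation of the spectrum}\label{sec:proof}

By \eqref{match} it remains to treat $D=12N+2$.

\subsection{Bounds on the ghost number}

\begin{lemma}\label{koszul}
If $\lambda\neq-1$, then $H^g_w=0$ for $g>0$, and $H^g_w=0$ for $g<0$ when
$w\geq2N-1$. The same two statements hold for the cohomology of the
$\lambda$-independent operator $Q_M$ on $\cV\otimes\tilde\Lambda$, at each level
$\ell\leq N$.
\end{lemma}

The proof is in Appendix~\ref{app:koszul}. For $\lambda\neq-1$ it leaves only
finitely many weights undecided.

\subsection{Reduction to a non-critical string}

Consider the Carroll--Weyl current
\begin{equation}
J_m=-\sum_k\no{y_k\cdot p_{m-k}}+2\sum_k\no{\tc_k\tb_{m-k}},\qquad J_0=w .
\end{equation}
It is not a constraint of the hybrid string, but it commutes with $Q_M$. By
Appendix~\ref{app:wick},
\begin{equation}\label{JL}
[J_m,J_n]=-2\kappa m\,\delta_{m+n,0},\qquad
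[\cL_m,J_n]=-nJ_{m+n}+(qm^2+6Nm)\,\delta_{m+n,0},
\end{equation}
where $q=\kappa\lambda_\pm-1=\pm2a$. The two roots \eqref{roots} therefore differ
by the sign of a background charge. Let $\pi_w(q)$ be the Fock space of the $J_n$
with $J_0=w$. It is a Feigin--Fuchs module for the Virasoro generators
\begin{equation}\label{FF}
\cL'_m=-\frac1{4\kappa}\sum_{n\neq0,m}J_{m-n}J_n-\frac{\rho+qm}{2\kappa}\,J_m
\quad(m\neq0),\qquad \rho=w+6N .
\end{equation}
The transposition $J_n\mapsto J_{-n}$ shows that its contragredient is
$\pi_w(q)^*=\pi_w(-q)$.

All Virasoro modules below are graded by level, bounded below, and finite
dimensional at each level. For such a module $\cU$ of central charge $26$, let
$H^i_{\rm Vir}(\cU)$ be the usual relative BRST cohomology, with $i$ the ghost
number of $(b,c)$.

\begin{lemma}\label{reduce}
There are Virasoro modules $\cM_j$ $(0\leq j<\kappa)$, independent of $\lambda$
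and carrying a commuting Lorentz action, with the following properties.
\begin{enumerate}
\item[(i)] $H^g_{-1}=0$ for all $g$, and for every other $w\leq4N-2$,
\begin{equation}\label{iso}
H^{g_w+i}_w\cong H^i_{\rm Vir}\big(\cM_j\otimes\pi_w(q)\big),\qquad j=|w+1|-1 .
\end{equation}
\item[(ii)] The right side of \eqref{iso} is unchanged when $\cM_j$ is replaced
by $\cM_j^*$.
\item[(iii)] The lowest level of $\cM_0$ is spanned by a Lorentz singlet
annihilated by the Virasoro mode $-1$. For $w=0,-2$, the module
$\cM_0\otimes\pi_w(q)$ starts at level $-w/2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:affine}. We combine it with three standard
results.
\begin{itemize}
\item \textbf{Duality} \cite{Feigin,FGZ}. One has
$H^i_{\rm Vir}(\cU^*)\cong H^{-i}_{\rm Vir}(\cU)^*$.
\item \textbf{Vanishing} \cite{Feigin,FGZ}. If $\cU$ is free over the enveloping
algebra of the negative Virasoro modes, then $H^i_{\rm Vir}(\cU)=0$ for $i<0$.
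This applies to $\cU=\cM\otimes\pi$ with $\pi$ a Verma module. If that Verma
module is irreducible, it applies to $\cU^*$ as well, and only $i=0$ survives.
\item \textbf{Kac determinant} \cite{FFu}. The module \eqref{FF} has central
charge $1+6q^2/\kappa$ and lowest conformal weight $(q^2-\rho^2)/4\kappa$. It is
an irreducible Verma module unless
\begin{equation}\label{kac}
|\rho|=r\alpha_++s\alpha_-\quad\text{for some integers }r,s\geq1 ,
\end{equation}
where $\alpha_++\alpha_-=|q|$ and $\alpha_+\alpha_-=\kappa$. In our case
$\alpha_\pm=a\pm a'$ with $a'=\sqrt{3N^2+N}$.
\end{itemize}
Lemma~\ref{reduce} and duality relate the two roots:
\begin{equation}\label{dual}
H^{g_w+i}_w(\lambda_+)\cong H^{g_w-i}_w(\lambda_-)^*\qquad(w\leq4N-2,\ w\neq-1).
\end{equation}

\subsection{Proof of parts (a) and (c)}

The weight $w=-1$ is settled by Lemma~\ref{reduce}. The other weights fall into
four cases.

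\medskip\noindent\textbf{The weights $w\geq0$ for $N\geq2$.}
Neither root equals $-1$, since $D(-1)=14$. Lemma~\ref{koszul} removes $g>0$ for
both roots, and it removes $g<0$ for $w\geq2N-1$. For $0\leq w\leq2N-2$, a class
with $g<0$ at one root would give, by \eqref{dual}, a class with $g>0$ at the
other. Hence only $g=0$ occurs.

\medskip\noindent\textbf{The weights $w\leq-2$.}
Since $w\geq-N-1$, we have $5N-1\leq\rho\leq6N-2$. We show that \eqref{kac} holds
only for $(N,w)=(2,-2)$. In all other cases the vanishing theorem then applies.

For $N=1$ we have $\rho=4$ and $(\alpha_+,\alpha_-)=(5,1)$, so \eqref{kac} has no
solution. Let $N\geq2$. Squaring $\rho-(r+s)a=(r-s)a'$ shows that $a$ is
rational, hence an integer. If $r\neq s$, then $a'$ is an integer too. The
positive integer $\alpha_-=\kappa/(a+a')$ is less than $2$, because $a+a'>3N$.
Thus $\alpha_-=1$ and $2a=\kappa+1=6N$, which forces $N=1$.

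Therefore $r=s$ and $\rho=2ra$. As $4a>6N$, we need $r=1$. The inequality
$2a\geq5N-1$ is $13N^2-38N+5\leq0$. This leaves $N=2$, $\rho=10$ and $w=-2$.

\medskip\noindent\textbf{The weights $w\geq1$ for $N=1$.}
By the second part of Lemma~\ref{koszul}, the $Q_M$ cohomology $\cU_\ell$ of
weight $w$ and level $\ell=0,1$ has ghost number zero. The spectral sequence of
the double complex $(Q_M,Q_L)$ then identifies $H_w$ with the cohomology of
\begin{equation}\label{three}
\cU_{N-1}\xrightarrow{\ \cL_{-1}\ }\cU_N\xrightarrow{\ \cL_1\ }\cU_{N-1},
\end{equation}
placed in ghost numbers $g_w-1,\,g_w,\,g_w+1$. For $v\in\cU_{N-1}$,
Eq.~\eqref{JL} gives
\begin{equation}\label{onestep}
J_1\cL_{-1}v=(\rho-q)v,\qquad \cL_1J_{-1}v=(\rho+q)v .
\end{equation}
Here $\rho\geq7$ and $q=\pm6$. The first map in \eqref{three} is therefore
injective and the second surjective. This includes $\lambda=-1$.

\medskip\noindent\textbf{The exceptional weights.}
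For $(N,w)=(1,0)$ and $(2,-2)$ we have $j=0$ and $\rho=2a$. By
Lemma~\ref{reduce}(iii) the complex again has the form \eqref{three}, with
$\cU_{N-1}$ spanned by one singlet $v$. Take $q=2a$. Then $\cL_{-1}v=0$ by
\eqref{FF} and Lemma~\ref{reduce}(iii), while $\cL_1$ is surjective by
\eqref{onestep}. So $\lambda_+$ has one singlet at $g_w-1$ and nothing at
$g_w+1$. Equation~\eqref{dual} gives the statement for $\lambda_-$. This proves
(a).

\medskip
The full complex at level $N$ contains the relative complex, and the quotient is
a copy of it multiplied by $c_0$. The connecting map of the long exact sequence
sends $H^{g-1}_w$ to $H^{g+1}_w$. By (a), one of these two spaces is always zero.
This proves (c).

\subsection{Proof of part (b)}

The left side of \eqref{mult} is an Euler characteristic, so it can be evaluated
on the relative complex itself. For a Lorentz transformation $R$, the trace of
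$(-1)^gt^wR$ on that complex is
\begin{equation}\label{euler}
[u^N]\ \frac{1-t^2}{\det(1-tR)}\prod_{n=1}^N
\frac{(1-u^n)^2(1-t^2u^n)(1-t^{-2}u^n)}{\det(1-tu^nR)\det(1-t^{-1}u^nR)} .
\end{equation}
For fewer than $D/2$ variables $z_i$, separating polynomials into invariants and
harmonics gives Littlewood's identity (see \cite{HTW}),
\begin{equation}\label{little}
\prod_i\frac1{\det(1-z_iR)}
=\prod_{i\leq k}\frac1{1-z_iz_k}\ \sum_Ys_Y(z)\,{\rm tr}_{V_Y}R .
\end{equation}
We apply it to the $2N+1$ variables $(t,Z)$. The factors $1-z_iz_k$ that involve
the first variable multiply to $(1-t^2)\prod_n(1-t^2u^n)(1-u^n)$. They cancel
part of the numerator of \eqref{euler} and leave $\prod_{z\in Z}(1-z/t)$.

Now write $s_Y(t,Z)$ as a ratio of alternants and expand its numerator along the
row containing $t$. This gives
\begin{equation}
s_Y(t,Z)\prod_{z\in Z}(1-z/t)=\sum_{i\geq0}(-1)^i\,t^{\,Y_{i+1}-i}\,s_{Y^{(i)}}(Z).
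\end{equation}
With \eqref{tau} we obtain \eqref{mult}. The cohomology is non-zero by
\eqref{tower}, and Theorem~\ref{main} is proved.

\section{Conclusion}\label{sec:concl}

\noindent\textbf{Critical dimensions.}
Anomaly cancellation allows the hybrid null string in every dimension $D\geq4$.
Physical states exist only for $D=12N+2$, where they lie at level $N$ and are
counted by \eqref{mult}. Together with the anomalies found in \cite{CH}, this
determines the flipped-vacuum spectrum of each of the four strings studied there
whenever its BRST charge is nilpotent.

\medskip\noindent\textbf{Dependence on $\lambda$.}
For $D\geq38$ the two roots have isomorphic cohomology as graded representations
of Lorentz transformations and dilations. For $D=14$ and $D=26$ the exceptional
singlet distinguishes them.

\medskip\noindent\textbf{Outlook.}
The spectrum above refers to periodic fields and polynomial zero modes. We have
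not constructed an inner product or interactions, and the spectrum at $\lambda=1$
is known to be non-unitary \cite{BL,FV26}. It remains open whether the agreement
between $\lambda_+$ and $\lambda_-$ extends to correlation functions. Twisted
boundary conditions modify \eqref{match} and need a separate analysis.

\appendix

\section{Double contractions}\label{app:wick}

Put $h=(1+\lambda)/2$ and let $m>0$. Acting on $\vac$, the operators $\cL_{-m}$
and $J_{-m}$ create the pairs $y_{-j}\cdot p_{j-m}$ and $\tc_{-j}\tb_{j-m}$ with
$0\leq j<m$. The operator $\cL_m$ maps these pairs back to $\vac$ with
coefficients $-D(hm-j)$ and $-(2hm-j)$. Hence
\begin{align}
\langle\cL_m\cL_{-m}\rangle
&=\sum_{j=0}^{m-1}\big[D(hm-j)(j+hm-m)-(2hm-j)(j+\lambda m)\big]\nonumber\\
&=\frac{D(3\lambda^2-1)-2(6\lambda^2+6\lambda+1)}{12}\,m^3-\frac{D-1}{6}\,m,
\label{LL}\\
\langle\cL_mJ_{-m}\rangle
&=\sum_{j=0}^{m-1}\big[D(hm-j)-2(2hm-j)\big]
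=\frac{(D-4)\lambda-2}{2}\,m^2+\frac{D-2}{2}\,m .
\end{align}
In the same way $\langle J_mJ_{-m}\rangle=(4-D)m$, and \eqref{JL} follows. The
$(b,c)$ ghosts add $(m-13m^3)/6$ to \eqref{LL}, and the shift by $A$ adds $2Am$.
The total vanishes exactly when \eqref{curve} and \eqref{A} hold.

\section{Derivation of the bounds on the ghost number}\label{app:koszul}

We prove Lemma~\ref{koszul}. Suppose that a finite-dimensional complex has an
auxiliary grading, and let $d$ be the component of its differential $Q$ of
highest, or of lowest, degree. Then $d$ is a limit of rescaled conjugates of $Q$.
Ranks cannot increase in a limit, so $\dim H^g(Q)\leq\dim H^g(d)$. We use this
three times.

First grade by the number of factors $y_0$ plus the number of factors $\tc_0$. On
the relative complex, the lowest component of $Q$ has degree $-1$ and equals
\begin{equation}
d=\tfrac12\tc_0\,p_0^2+\sum_{m\neq0}\big(hm\,c_{-m}\,p_0\cdot y_m
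+\tc_{-m}\,p_0\cdot p_m-2hm\,c_{-m}\tc_m\tb_0\big).
\end{equation}
This has the form of the BRST operator of free massless higher-spin fields
\cite{Bengtsson}. Only $|m|\leq N$ contributes, and $h\neq0$ because
$\lambda\neq-1$.

\medskip\noindent\textbf{Positive ghost number.}
Grade by the number $n_b$ of antighosts. The terms of $d$ that preserve $n_b$ are
\begin{equation}
d_+=\tfrac12\tc_0\,p_0^2+\sum_{m=1}^N\big(hm\,c_{-m}\,p_0\cdot y_m
+\tc_{-m}\,p_0\cdot p_m\big),
\end{equation}
and all other terms lower it. The antighosts are spectators for $d_+$. The rest
is the graded dual of the Koszul complex of the $2N+1$ quadrics
$p_0^2,\ p_0\cdot y_m,\ p_0\cdot p_m$ in the commuting variables $p_0,y_m,p_m$.

These equations are independent wherever $p_0\neq0$, and the locus $p_0=0$ has
codimension $D>2N+1$. Their zero set thus has codimension $2N+1$, so they form a
regular sequence. The Koszul homology then lies in degree zero, that is, on
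states without $c$ or $\tc$. Such states have $g\leq0$.

\medskip\noindent\textbf{Negative ghost number.}
Give degree $1$ to $\tc_0$ and degree $2$ to $c_{-m},\tc_{-m}$ for $m>0$. The
terms of $d$ that preserve this degree are
\begin{equation}
d_-=\sum_{m=1}^N\big(-hm\,c_m\,p_0\cdot y_{-m}+\tc_m\,p_0\cdot p_{-m}\big),
\end{equation}
and all other terms raise it. Write $\xi_0=y_0$, and let $\xi_I$
($1\leq I\leq2N$) run over $y_{-m},p_{-m}$. Put
$E_{IK}=\xi_I^\mu\,\partial/\partial\xi_K^\mu$, allowing the index $0$. After
rescaling the antighosts, which we call $\theta_I$, we have
$d_-=\sum_{I\geq1}\theta_I^\dagger E_{I0}$ with
$\theta_I^\dagger=\partial/\partial\theta_I$.

In the standard positive inner product on polynomials, $E_{IK}^\dagger=E_{KI}$.
Using $[E_{0K},E_{I0}]=\delta_{IK}E_{00}-E_{IK}$ we find
\begin{equation}
\{d_-,d_-^\dagger\}=\sum_{I\geq1}E_{I0}E_{I0}^\dagger+n_bE_{00}
-\sum_{I,K\geq1}\theta_K\theta_I^\dagger E_{IK}.
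\end{equation}
Consider states of degree $n_0$ in $y_0$ and degree $n_\xi$ in the other matter
modes. On them the last sum consists of $n_bn_\xi$ transpositions, each
exchanging an antighost label with a matter label. Its norm is at most
$n_bn_\xi$, so
\begin{equation}
\{d_-,d_-^\dagger\}\geq n_b(n_0-n_\xi).
\end{equation}
A state with $g<0$ has $n_b\geq1$ and at most $n_b-1$ ghosts. If it is harmonic,
then $n_0\leq n_\xi$, and therefore
\begin{equation}
w\leq n_0+n_\xi+2(n_b-1)\leq2(n_\xi+n_b)-2\leq2N-2 .
\end{equation}

For $Q_M$ both arguments apply with $b,c$ omitted and with the $y_{-m}$ ($m>0$)
as spectators. The parameter $h$ then does not appear.

\section{Derivation of the reduction to a non-critical string}\label{app:affine}

We prove Lemma~\ref{reduce}.

\subsection{Decomposition of the matter Fock space}

The operators
\begin{equation}
\mathsf e_n=M_{n-1},\qquad \mathsf h_n=\sum_k\no{y_k\cdot p_{n-k}},\qquad
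\mathsf f_n=-\frac12\sum_ky_k\cdot y_{n+1-k}
\end{equation}
generate $\widehat{\mathfrak{sl}}_2$ at affine level $\mathsf k=-D/2$, so that
$\mathsf k+2=-\kappa$. Their modes with $n\geq0$ annihilate $\vac$. They are
currents of weight one for the Virasoro generators
\begin{equation}\label{T}
T_m=\sum_k\Big(k-\frac{m+1}2\Big)\no{y_k\cdot p_{m-k}},\qquad
L_m=T_m+\frac{\lambda m+1}{2}\,\mathsf h_m .
\end{equation}
Let $S_m$ be the Sugawara generators. The coset generators $C_m=T_m-S_m$
\cite{GKO} form a Virasoro algebra that commutes with the currents and does not
depend on $\lambda$.

Call $\epsilon=2\ell+w$ the \emph{degree}; on $\cV$ it equals $2T_0$. The
creation operators $(y_{-n},p_{-n-1})$ form a doublet of degree $2n+1$ under the
zero modes of the currents. Hence the highest weights $\mathsf h_0=j$ that occur
in degree $\epsilon$ obey $j\leq\epsilon$.

Define $\cM_j\subset\cV$ as the space of states with $\mathsf h_0=j$ that are
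annihilated by $\mathsf e_0$ and by all positive current modes. It is a module
for the $C_m$ and for the Lorentz algebra. Let $\mathbb V_j$ be the Weyl module
induced from the $(j+1)$-dimensional representation of $\mathfrak{sl}_2$.

For $j<\kappa$ the module $\mathbb V_j$ is irreducible. Indeed, a proper
non-zero submodule would contain a highest-weight vector of weight $j'\geq0$ at
some depth $n\geq1$, with $|j-j'|\leq2n$. Comparing eigenvalues of $S_0$ gives
\begin{equation}
(j-j')(j+j'+2)=4\kappa n .
\end{equation}
Then $j'<j$, and the left side is at most $2n(2j+1)<4\kappa n$, a contradiction.
It follows that the natural map
\begin{equation}\label{Phi}
\bigoplus_{0\leq j<\kappa}\cM_j\otimes\mathbb V_j\longrightarrow\cV
\end{equation}
is injective.

The transposition $y_n\leftrightarrow p_{-n}$ defines a non-degenerate,
symmetric, Lorentz-invariant bilinear form on $\cV$, for which different degrees
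are orthogonal. It sends $\mathsf e_n,\mathsf h_n,C_n$ to
$-\mathsf f_{-n},\mathsf h_{-n},C_{-n}$. We claim that in each degree
$\epsilon<\kappa$ the map \eqref{Phi} is bijective and the form is non-degenerate
on every $\cM_j$.

Assume this in lower degrees. On the current descendants of degree $\epsilon$,
the form is a product of the forms on $\cM_j$ in lower degrees with the
contravariant forms of the irreducible $\mathbb V_j$. It is therefore
non-degenerate there. The orthogonal complement of the descendants consists of
the states annihilated by all positive current modes. This complement is a
finite-dimensional $\mathfrak{sl}_2$ module with highest weights
$j\leq\epsilon<\kappa$, so it lies in the image of \eqref{Phi}. The form is
non-degenerate on it, and hence on its highest-weight spaces. This proves the
claim by induction.

\subsection{The supertranslation constraint}

The Wakimoto module $W_\nu$ \cite{Wak,FFr} is the Fock space of a pair
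$[\beta_m,\gamma_n]=\delta_{m+n,0}$ and one free boson. Its vacuum is annihilated
by $\beta_{n\geq0}$ and $\gamma_{n>0}$. It carries an action of
$\widehat{\mathfrak{sl}}_2$ with $\mathsf e_n=\beta_n$, and it has the character
of the Verma module of highest weight $\nu$. On its lowest subspace
$\mathbb C[\gamma_0]$ one has
$\mathsf f_0=-\gamma_0^2\,\partial/\partial\gamma_0+\nu\gamma_0$.

Let $0\leq j<\kappa$. The vacuum of $W_j$ is annihilated by $\mathsf f_0^{j+1}$.
It therefore generates a copy of the irreducible module $\mathbb V_j$, and the
quotient has the Verma character of weight $-j-2$.

By the Kac--Kazhdan criterion \cite{KK}, the Verma module of weight $\nu$ is
reducible only if $\nu+1-n\kappa$ for some $n\geq0$, or $-\nu-1-n\kappa$ for some
$n\geq1$, is a positive integer. Neither happens for $\nu=-j-2$. Any module with
this character is thus the irreducible Verma module, and we obtain an exact
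sequence
\begin{equation}\label{ses}
0\to\mathbb V_j\to W_j\to W_{-j-2}\to0 .
\end{equation}

On $W_\nu\otimes\tilde\Lambda$ we have $Q_M=\sum_n\tc_{1-n}\beta_n$, and the
matter contribution to $w$ is $-\mathsf h_0$. Take $\tb_{-1}\vac$ as the ghost
ground state. Then $Q_M$ is the de Rham differential in the $\gamma_{-n}$
($n\geq0$) plus the Koszul differential in the $\beta_{-n}$ ($n\geq1$). Its
cohomology is the free-boson Fock space over that ground state, with $g=-1$ and
$w=-\nu-2$.

For the two Wakimoto modules in \eqref{ses} these weights are different, so the
induced map between their cohomologies is zero. By the long exact sequence, the
$Q_M$ cohomology of $\mathbb V_j\otimes\tilde\Lambda$ has exactly two pieces,
\begin{equation}\label{two}
(g,w)=(-1,\,-j-2)\qquad\text{and}\qquad(g,w)=(0,\,j).
\end{equation}
Each has the graded dimension of one free boson and starts in the lowest degree
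of $\mathbb V_j$. The $J_n$ act on each piece with $\kappa\neq0$, so each is the
irreducible Fock space $\pi_w$.

By \eqref{T}, the operators
$\cL_m-C_m=S_m+\frac{\lambda m+1}{2}\mathsf h_m+G_m$ act on
$\mathbb V_j\otimes\tilde\Lambda$ and commute with $Q_M$. By \eqref{JL}, they
have the same commutators with the $J_n$ on $\pi_w$ as the operators \eqref{FF}.
The difference is a scalar, and for $m\neq0$ it vanishes because it changes the
level. Thus $\cL_m$ acts on $\cM_j\otimes\pi_w$ as $C_m+\cL'_m$.

\subsection{The Virasoro constraint}

Every creation operator, ghosts included, has degree $\epsilon\geq0$. In the
relative complex of weight $w\leq4N-2$, the matter factor therefore has degree at
most $2N+w<\kappa$. We may consequently replace $\cV$ by the left side of
\eqref{Phi}.

By \eqref{two}, the $Q_M$ cohomology then vanishes at $w=-1$. At any other
$w\leq4N-2$ it is $\cM_j\otimes\pi_w(q)$ with $j=|w+1|-1$, in the single ghost
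number $g_w$. The spectral sequence of the finite double complex $(Q_M,Q_L)$
collapses, and (i) follows.

The bilinear form gives a Virasoro map $\cM_j\to\cM_j^*$ that is bijective in
degrees below $\kappa$. Only these degrees enter the complex, which gives (ii).

Finally, $\cM_0$ starts with $\vac$, and $C_{-1}\vac=0$. The lowest state of
$\cM_0\otimes\pi_w$ has $2\ell+w=0$, which gives (iii).

\section{Absence of conformal symmetry in the ILST null string}\label{app:conf}

We prove Theorem~\ref{conf}. The idea is the familiar one that a free two-form
gauge field is conformal only in six dimensions (see \cite{Siegel}).
Table~\ref{tab} and Theorem~\ref{main}(c) give three facts about the full
cohomology at $(\lambda,D)=(1,26)$.
\begin{enumerate}
\item The three-form $(1,1,1)$ occurs with finite non-zero multiplicity, and only
at $w=1$.
\item The four-form $(1,1,1,1)$ does not occur.
\item At $w=0$ only $(2)$ and $(2,2)$ occur.
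\end{enumerate}

Choose a complex orthonormal frame. Suppose that operators $K_\mu$ and $\hat D$
on the cohomology complete the Poincar\'e generators $\mathsf P_\mu$,
$\mathsf M_{\mu\nu}$ to the conformal algebra. We normalize them by
\begin{equation}
[\mathsf P_\mu,K_\nu]=2\delta_{\mu\nu}\hat D-2\mathsf M_{\mu\nu},\qquad
[\hat D,K_\mu]=K_\mu,\qquad
[\mathsf M_{\mu\nu},K_\sigma]=\delta_{\nu\sigma}K_\mu-\delta_{\mu\sigma}K_\nu .
\end{equation}
We assume no relation between $\hat D$ and $w$.

The operator $\hat D$ commutes with the Lorentz algebra. By fact 1 we can choose
a non-zero three-form multiplet $\Psi_{\mu\nu\sigma}$ whose $\hat D$ eigenvalue
$\Delta$ has maximal real part. Then $K^2\Psi=0$, since it would be a three-form
with eigenvalue $\Delta+2$.

The states $\mathsf P\Psi$ have $w=0$, and they transform in
$(2,1,1)\oplus(1,1,1,1)\oplus(1,1)$. They vanish by fact 3. Fact 2 gives
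\begin{equation}\label{closed}
K_4\Psi_{123}=K_1\Psi_{423}+K_2\Psi_{143}+K_3\Psi_{124}
=\sum_\nu K_\nu\mathsf M_{4\nu}\Psi_{123}.
\end{equation}
Applying $\mathsf P_4$ to the first equality yields
$2\Delta\Psi_{123}=6\Psi_{123}$. Hence $\Delta=3$ and $K_4\Psi_{123}\neq0$. On
the other hand, the conformal algebra and \eqref{closed} give
\begin{equation}
0=\mathsf P_4K^2\Psi_{123}
=(4\Delta+4-2D)K_4\Psi_{123}-4\sum_\nu K_\nu\mathsf M_{4\nu}\Psi_{123}
=2(6-D)K_4\Psi_{123}.
\end{equation}
This is a contradiction for $D=26$, and Theorem~\ref{conf} follows.

The factor $D-6$ can also be seen in the commutator computed in Appendix~D of
\cite{CH}. Combining that result with
$[x_0^\mu,Q]=\sum_n(n\,c_{-n}x^\mu_n+i\,\tc_{-n}p^\mu_n)$ gives, for the charge
$K^\mu$ used there,
\begin{equation}
\Big[K^\mu-\frac i2(D-2)x_0^\mu,\ Q\Big]
=\frac{D-6}{2}\sum_n\big(in^2c_{-n}x^\mu_n-n\,\tc_{-n}p^\mu_n\big).
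\end{equation}
Part of that commutator is thus removed by a change of representative, and
Theorem~\ref{conf} shows that no such change restores the conformal algebra. The
special role of six dimensions for the bosonic ambitwistor string was observed
earlier in \cite{AMP}.

\end{document}
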